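\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial\R^n_+}
\newcommand{\inn}{\R^{n,\circ}_+}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{From Permanence to Ergodicity for Stochastic Kolmogorov Systems with Arbitrarily Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positive invasion rates make a stochastic population model permanent. If the diffusion is degenerate, ergodicity has so far required in addition a Lie bracket computation and a controllability analysis tailored to the model. This work removes both for dissipative Kolmogorov systems with any number of species, any analytic interactions, and noise of any rank. Suppose that some constant state of the environment would drive the whole community extinct. We prove that, for Lebesgue almost every choice of the intrinsic growth rates and self-limitation rates, the invasion criterion implies H\"ormander's condition at every interior point, uniqueness of the interior invariant probability measure, and exponential convergence in total variation. In particular, one Brownian motion acting on the basal species of a food web suffices. Examples show that neither the exceptional null set nor the hypothesis on the environment can be dropped.
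\end{abstract}

\section{Introduction}\label{sec:int}

The species of a community often share a small number of random influences, such as rainfall or temperature, and many species feel them only through their food. The resulting diffusion models are degenerate. A basic example is the predator-prey system with Beddington-DeAngelis functional response and a common noise,
\begin{equation}\label{BD}
\begin{cases}
dx_1=x_1\Big(r_1-b_1x_1-\dfrac{a_1x_2}{m_1+m_2x_1+m_3x_2}\Big)dt+\sigma_1x_1\,dW,\\[2mm]
dx_2=x_2\Big(r_2-b_2x_2+\dfrac{a_2x_1}{m_1+m_2x_1+m_3x_2}\Big)dt+\sigma_2x_2\,dW.
\end{cases}
\end{equation}
Following Rudnicki's study of the Lotka-Volterra case \cite{RR}, Du, Dang and Yin \cite{DDY} showed that the sign of the predator's invasion rate separates extinction from permanence in \eqref{BD}. To pass from permanence to ergodicity, they assumed bracket conditions, determined the invariant control set by planar arguments, and applied Kliemann's theory \cite{WK}.

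The permanence part of this analysis now has a general form. By work of Schreiber, Bena\"im and Atchad\'e \cite{SBA}, Hening and Nguyen \cite{HN}, and Bena\"im \cite{B}, a community persists if a fixed weighted sum of its invasion rates is positive on the boundary. For non-degenerate noise, this criterion also gives exponential ergodicity \cite{HN}; see \cite{RO} for a recent explicit version for Volterra-Lyapunov stable systems.

For degenerate noise, the general ergodic theorems \cite{B,BBN} \emph{assume} that there is an interior point which is accessible from all others and satisfies H\"ormander's condition. This has been verified for particular systems. Examples are the planar Rosenzweig-MacArthur model \cite{B,BCS} and Lotka-Volterra food chains \cite{BBN}, where a globally stable interior equilibrium supplies the point. A general food web has no such equilibrium. It may be chaotic or have many attractors, and a common noise can leave many invariant measures \cite{CDJ}.

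We consider the general Kolmogorov system
\begin{equation}\label{me}
dx_i=x_if_i(x)\,dt+x_i\sum_{k=1}^m\sigma_{ik}(x)\,dW_k,\qquad f_i(x)=r_i-b_ix_i+g_i(x),\quad i=1,\dots,n.
\end{equation}
Here $W_1,\dots,W_m$ are independent Brownian motions. The functions $g$ and $\sigma$ are fixed and real analytic on a neighborhood of $\R^n_+=[0,\infty)^n$, and $\sigma$ is bounded on $\R^n_+$. Nothing is assumed about the rank of $\sigma$. The parameter is $\rho=(r,b)\in\R^{2n}$.

Our main result, Theorem \ref{main}, states that for almost every $\rho$ the invasion criterion implies exponential ergodicity of a dissipative system \eqref{me}, provided that some constant environment is lethal to the community. For a food web, this last hypothesis says that a permanent drought would kill the producers and starve the consumers. It involves no information about the interior attractors.

The proof uses near-extinction as a means of control. After a long lethal period, two copies of the system are both very rare, and their logarithms differ by a bounded vector. For almost every $\rho$ the species can be brought back one at a time. Each arrival gives a new direction in which the difference can be changed by any amount, and after $n$ such steps it can be removed.

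The paper is organized as follows. Section \ref{sec:per} derives the estimates that follow from the invasion criterion and reduces ergodicity to two conditions on a control system. Section \ref{sec:deg} proves these conditions. Section \ref{sec:sign} gives a complementary result for bounded interactions, which needs no lethal environment and has no exceptional growth rates. Section \ref{sec:dis} contains applications, counterexamples and comparisons.

\section{Permanence and a Criterion for Ergodicity}\label{sec:per}

The arguments of this section follow \cite{HN,B}. We include them because we need the intermediate estimates for degenerate noise.

Write $\inn$ and $\bd$ for the interior and the boundary of $\R^n_+$. Products, exponentials and inequalities of vectors are componentwise, and $C$ denotes a positive constant that may change from line to line. Let $\LL$ be the generator of \eqref{me} and $\sigma^k$ the $k$th column of $\sigma$. Put
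$$F_i=f_i-\frac12\sum_k\sigma_{ik}^2,\qquad D_k=\sum_i\sigma_{ik}(x)x_i\frac{\partial}{\partial x_i},\qquad \tilde F=F-\frac12\sum_kD_k\sigma^k .$$
Then $u=\ln x$ satisfies $du=F\,dt+\sigma\,dW=\tilde F\,dt+\sigma\circ dW$. The associated control system is
\begin{equation}\label{cs}
\dot x_i=x_i\big(\tilde F(x)+\sigma(x)\phi(t)\big)_i,
\end{equation}
where $\phi$ is an $\R^m$-valued step function.

\begin{asp}\label{A1}
There are $c\in\inn$ and $\gamma>0$ such that $\sum_ic_ix_if_i(x)\le-\gamma(1+|f(x)|)(1+c\cdot x)$ for all sufficiently large $|x|$, $x\in\R^n_+$.
\end{asp}

Let $\Lambda=1+c\cdot x$ and $L=\ln\Lambda$. Since $\LL\Lambda\le C-\gamma\Lambda$, solutions are global, and for some constant $\Lambda_0$,
\begin{equation}\label{mom}
\E_x\Lambda(x(t))\le e^{-\gamma t}\Lambda(x)+\Lambda_0 .
\end{equation}
Every face of $\R^n_+$ is invariant, and paths depend continuously in probability on the initial value. We shall use the support theorem \cite{SV,IW}: the support of the law of the path on $[0,t]$ is the uniform closure of the set of trajectories of the control system. It extends from bounded smooth coefficients to non-explosive smooth ones by localization.

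Start the process from an invariant probability measure $\mu$. Then $L(x(t))/t\to0$ in probability, and the martingale part of $L(x(t))$ has a bounded integrand. As $\LL L$ is bounded above, Birkhoff's theorem gives $\int\LL L\,d\mu=0$. Because $\LL L\le C-\gamma|f|$, the \emph{invasion rates} $\lambda_i(\mu)=\int F_i\,d\mu$ are finite. The same argument, applied to $\ln x_i$, shows that $\lambda_i(\mu)=0$ if $\mu\{x_i>0\}=1$.

\begin{asp}[invasion criterion]\label{A2}
There is $p\in\inn$ such that $\sum_ip_i\lambda_i(\mu)>0$ for every ergodic, and hence every invariant, probability measure $\mu$ on $\bd$.
\end{asp}

We scale $p$ so that $\sum_ip_i<1$ and $|p\cdot F|\le\gamma(1+|f|)/2$, and define
$$Z(t)=\int_0^tp\cdot\big(F(x(s))\,ds+\sigma(x(s))\,dW(s)\big).$$
In the interior, $Z(t)=p\cdot(u(t)-u(0))$.

\begin{lm}\label{drift}
Under Assumptions \ref{A1} and \ref{A2}, there are $T_0>0$, $\theta\in(0,1)$ and a compact set $K_0\subset\inn$ such that
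$$\E_x\exp\big\{\theta\big(L(x(T_0))-L(x)-Z(T_0)\big)\big\}$$
is bounded on $\R^n_+$ and is at most $1-\theta/2$ on $\R^n_+\setminus K_0$.
\end{lm}

\begin{proof}
Put $\Phi=\LL L-p\cdot F$ and $I(t)=\int_0^t\Phi(x(s))ds$. Then $L(x(t))-L(x)-Z(t)=I(t)+\zeta(t)$, where $\zeta$ is a stochastic integral with a bounded integrand. Outside some closed ball $B$ we have $\Phi\le\frac12\LL L\le-\gamma/2$. In particular, $\Phi$ is bounded above.

There are $C$ and $\kappa\in(0,\gamma/2)$ such that $\E_xI(t)\le C-\kappa t$ for $x\in B\cap\bd$ and $t\ge0$. Otherwise we could find $x^{(l)}\in B\cap\bd$ and $t_l\to\infty$ with $\liminf_l t_l^{-1}\E_{x^{(l)}}I(t_l)\ge0$. By \eqref{mom} and the Feller property, the corresponding mean occupation measures would have an invariant limit point $\mu$ on $\bd$ with $\int\Phi\,d\mu\ge0$. This is impossible, since $\int\Phi\,d\mu=-\sum_ip_i\lambda_i(\mu)<0$. The strong Markov property at the hitting time $\tau$ of $B$ extends the estimate to all of $\bd$. Fix $T_0>4/\gamma$ such that $\E_xI(T_0)<-1$ on $\bd$.

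If $\tau>T_0$, then $I(T_0)\le-2$. If $\tau\le T_0$, then $I(T_0)\le CT_0+\frac12\int_0^\tau\LL L(x(s))ds$, and the last integral differs from $L(x(\tau))-L(x)$ by a stochastic integral with a bounded integrand. Hence $\PP_x\{I(T_0)\le-2\}\to1$ as $|x|\to\infty$.

Let $I_a=\max\{I(T_0),-a\}$ for $a\ge2$. The continuous functions $\E_xI_a$ decrease to $\E_xI(T_0)$ as $a\to\infty$, and all of them are less than $-1$ outside a fixed ball. By compactness, for some $a$ the set $K_0=\{x:\E_xI_a\ge-1\}$ is a compact subset of $\inn$. Finally,
$$\E_xe^{\theta(I_a+\zeta(T_0))}\le1+\theta\,\E_xI_a+C\theta^2\qquad(0<\theta<1),$$
so any sufficiently small $\theta$ will do.
\end{proof}

\begin{lm}\label{gain}
Under Assumptions \ref{A1} and \ref{A2}, for every $x\in\bd$ and $a>0$ there is a trajectory of \eqref{cs} from $x$, on some interval $[0,t]$, with $\Lambda(x(t))<2\Lambda_0$ and $\int_0^tp\cdot(\tilde F+\sigma\phi)\,ds>a$.
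\end{lm}

\begin{proof}
Iterating Lemma \ref{drift} on $\bd$ and using $L\ge0$, we see that $Z(lT_0)\to\infty$ in probability. By \eqref{mom}, the event $\{\Lambda(x(lT_0))<2\Lambda_0,\ Z(lT_0)>a\}$ has positive probability for large $l$. Apply the support theorem to the pair $(x,Z)$.
\end{proof}

Consider the following two conditions.
\begin{itemize}
\item[(C1)] In the coordinates $u$, the vector fields $\sigma^k$ and their iterated Lie brackets with $\tilde F,\sigma^1,\dots,\sigma^m$ span $\R^n$ at every point.
\item[(C2)] For every compact $K\subset\inn$ there are $x^*\in\inn$ and $t^*>0$ such that \eqref{cs} can be steered from every point of $K$ into every neighborhood of $x^*$ at time $t^*$.
\end{itemize}

\begin{thm}\label{crit}
Under Assumption \ref{A1}, {\rm(C1)} and {\rm(C2)}, there is at most one invariant probability measure on $\inn$. If Assumption \ref{A2} also holds, such a measure $\pi^*$ exists, and there are $C,\kappa>0$ such that for all $x\in\inn$ and $t\ge0$,
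\begin{equation}\label{tv}
\|P(t,x,\cdot)-\pi^*\|_{TV}\le C\big(1+V(x)\big)e^{-\kappa t},\qquad V(x)=\Lambda(x)^\theta\prod_ix_i^{-\theta p_i}.
\end{equation}
\end{thm}

\begin{proof}
Under (C1) the transition probability has a density that is jointly smooth in $t>0$ and in both interior space variables \cite{IK}. So for each $s>0$, the measures $P(s,x,\cdot)$ with $x$ in a small open neighborhood $O$ of $x^*$ dominate a common nonzero measure. By (C2), the support theorem and lower semicontinuity, $\inf_{x\in K}P(t^*,x,O)>0$. Thus for each $t>t^*$, the measures $P(t,x,\cdot)$, $x\in K$, dominate a common nonzero measure. Two distinct ergodic measures would be mutually singular and would both charge some $K$. This proves uniqueness.

Since $\sum_ip_i<1$, the sublevel sets of $V$ are compact in $\inn$. Lemma \ref{drift} gives $\E_xV(x(lT_0))\le(1-\theta/2)V(x)+C_0$ for all $l\ge1$, with $C_0$ independent of $l$. Take $K=\{V\le5C_0/\theta\}$ and $lT_0>t^*$. This drift inequality and the minorization on $K$ are the two hypotheses of Harris' theorem in the form of \cite{HM}. The theorem gives a unique invariant probability measure $\pi^*$ for the kernel $P(lT_0,\cdot,\cdot)$, and \eqref{tv} at multiples of $lT_0$. By uniqueness, $\pi^*$ is invariant for all times, and the left side of \eqref{tv} is then nonincreasing in $t$.
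\end{proof}

\section{Degenerate Case}\label{sec:deg}

In place of non-degeneracy we impose the following condition.

\begin{asp}[lethal environment]\label{A3}
There is a constant control $\phi_0\in\Q^m$ such that $G=\tilde F+\sigma\phi_0$ satisfies $G(0)<0$, and every solution of $\dot x_i=x_iG_i(x)$ in $\R^n_+$ tends to $0$.
\end{asp}

In the applications of Section \ref{sec:dis}, an open set of controls has this property, so rationality costs nothing. It allows us to fix $\phi_0$ when we discard null sets of parameters. Put $d=G(0)$. This vector differs from $r$ by a constant. From now on, $\rho$ ranges over the open set $\{d<0\}$.

We first linearize the lethal flow $S_t$ of $\dot x_i=x_iG_i(x)$, in the manner of Poincar\'e. On the basin of attraction of $0$, define
$$\chi(x)=\int_0^\infty\big(G(S_tx)-d\big)dt,\qquad \Theta(x)=xe^{\chi(x)} .$$
The flow contracts a complex neighborhood of $0$ exponentially. Hence $\Theta$ is analytic near $0$, jointly in $(x,\rho)$, and its derivative at $0$ is the identity. Moreover, $\Theta(S_tx)=e^{td}\Theta(x)$. It follows that $\Theta$ is an analytic, face-preserving diffeomorphism from the basin onto a relatively open set $\Omega\subset\R^n_+$ with $e^{td}\Omega\subset\Omega$ for $t\ge0$. Under Assumption \ref{A3}, the basin is all of $\R^n_+$.

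Put $y=\Theta(x)$ and $v=\ln y$, and write $\phi$ for $\phi-\phi_0$. System \eqref{cs} becomes
\begin{equation}\label{cs2}
\dot v=d+Y(y)\phi,\qquad Y^k(\Theta(x))=\sigma^k(x)+D_k\chi(x).
\end{equation}
On the boundary we read this as $\dot y_i=y_i(d+Y\phi)_i$. Let $Y(y)=\sum_\alpha y^\alpha A_\alpha$ be the Taylor series at $0$, and let $A_\alpha^k$ be the $k$th column of the $n\times m$ matrix $A_\alpha$.

For $J\subset\{1,\dots,n\}$, the \emph{face} $J$ is the set where the coordinates outside $J$ vanish, and $y^J$ is the projection of $y$ on it. On this face, $S_t$ and $G-d$ involve only the parameters $\rho_J=(r_i,b_i)_{i\in J}$. Consequently,
\begin{equation}\label{loc}
\text{$Y$ on the face $J$, and $A_\alpha$ for $\supp\alpha\subset J$, depend on $\rho$ only through $\rho_J$.}
\end{equation}

The proof rests on four lemmas. The first two give controls whose effect can be adjusted monomial by monomial, uniformly up to the boundary. The other two describe the exceptional parameters.

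\begin{lm}\label{module}
There is an integer $N_0$ such that, with $\I=\{\alpha:|\alpha|\le N_0+1\}$,
\begin{itemize}
\item[{\rm(a)}] every $A_\alpha$ is a linear combination of the $A_\beta$ with $\beta\le\alpha$ and $|\beta|\le N_0$;
\item[{\rm(b)}] there are smooth scalar functions $\psi_\alpha$ on $\Omega$ such that $\psi_\alpha(0)=1$ and $Y(y)=\sum_{\alpha\in\I}\psi_\alpha(y)y^\alpha A_\alpha$.
\end{itemize}
\end{lm}

\begin{proof}
By Hilbert's basis theorem, the $\R[y]$-module generated by all $y^\beta A_\beta$ is generated by those with $|\beta|\le N_0$, for some $N_0$. Comparing coefficients of $y^\alpha$ gives (a).

By a partition of unity, it suffices to prove (b) near each $y^0\in\Omega$. Let $J=\supp y^0$, write $y=(y_J,z)$, and expand $Y=\sum_\kappa h_\kappa(y_J)z^\kappa$. Each $h_\kappa$ is analytic on the intersection of $\Omega$ with the face $J$. This set is connected, since the flow joins each of its points to $0$. By (a) and the identity theorem, $h_\kappa$ takes values in the span of the family $\{A_\alpha:\alpha\in\I,\ \alpha_{J^c}\le\kappa\}$.

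Only finitely many such families occur. Fixing linear coordinate functionals for each, we obtain $h_\kappa=\sum_{\alpha_{J^c}\le\kappa}h_{\kappa,\alpha}A_\alpha$, where $|h_{\kappa,\alpha}|\le C|h_\kappa|$ in a complex neighborhood of $y^0_J$. Therefore
$$\psi_\alpha=y_J^{-\alpha_J}\sum_{\kappa\ge\alpha_{J^c}}h_{\kappa,\alpha}(y_J)\,z^{\kappa-\alpha_{J^c}}$$
converges near $y^0$ and gives the representation. When $y^0=0$ we have $h_\kappa=A_\kappa$. For $\kappa\in\I$ we then represent $A_\kappa$ by itself, which gives $\psi_\alpha(0)=1$.
\end{proof}

A \emph{strategy} is a finite list of pairs $(U_l,\phi_l)$. Here $U_l$ is the intersection of $\R^n_+$ with an open box with rational vertices, and $\phi_l$ is a step function with rational data on an interval $[0,t_l]$, $t_l\ge1$. There are countably many strategies. If the trajectory $y(s)$ of \eqref{cs2} from $y$ with control $\phi_l$ exists on $[0,t_l]$, put
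$$\Delta_l(y)=\int_0^{t_l}\big(d+Y(y(s))\phi_l(s)\big)ds,$$
so that $y(t_l)=ye^{\Delta_l(y)}$.

\begin{lm}\label{strategy}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold and that $d_1,\dots,d_n$ are rationally independent. There are a cube $O=[0,\eps_0)^n\subset\Omega$ with $\eps_0\le1$, a strategy whose sets $U_l$ cover $O\cap\bd$, bounded functions $\Xi_{l,\alpha}:U_l\to\R^m$, and $\omega>0$, such that the following hold for all $l$ and $y\in U_l$.
\begin{itemize}
\item[{\rm(a)}] $ye^{\Delta_l(y)}\in O$ and $p\cdot\Delta_l(y)>1$.
\item[{\rm(b)}] $\Delta_l(y)=t_ld+\sum_{\alpha\in\I}y^\alpha A_\alpha\Xi_{l,\alpha}(y)$.
\item[{\rm(c)}] If $|e^v-y|\le\omega$ and $|\xi_\alpha-\Xi_{l,\alpha}(y)|\le\omega$ for all $\alpha\in\I$, then some control steers $v$ to $v+t_ld+\sum_{\alpha\in\I}e^{\alpha\cdot v}A_\alpha\xi_\alpha$ in time $t_l$.
\end{itemize}
\end{lm}

\begin{proof}
Let $N=|\I|$, and consider the square matrix
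\begin{equation}\label{Gam}
\Gamma_{\alpha,i}(y)=\int_{i-1}^ie^{s\,\alpha\cdot d}\,\psi_\alpha(e^{sd}y)\,ds,\qquad\alpha\in\I,\quad1\le i\le N .
\end{equation}
Up to positive row factors, $\Gamma(0)$ is the Vandermonde matrix of the distinct numbers $e^{\alpha\cdot d}$. Choose $O$ so that $\bar O\subset\Omega$ and $\Gamma$ is invertible on $O$. The zero control leaves $O$ invariant.

Fix $y^0\in\bar O\cap\bd$. Apply first the control of Lemma \ref{gain}. It ends in the compact set $\Theta(\{\Lambda\le2\Lambda_0\})$, which the zero control carries into $O$ in a fixed time. After that, apply the zero control for $N$ more units of time. The integrals of $p\cdot(d+Y\phi)$ and $p\cdot(G+\sigma\phi)$ differ by the increment of $p\cdot\chi$, which is bounded independently of the number $a$ in Lemma \ref{gain}. Taking $a$ large, we obtain (a) at $y^0$. A small perturbation makes the data of the control rational. Let $t$ be its duration.

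Now replace the control on the $i$th of the last $N$ unit intervals by a constant $\theta_i\in\R^m$. For $y$ near $y^0$ and small $\theta=(\theta_i)$, let $\Delta(s)=\int_0^s(d+Y\phi)$ along the trajectory from $y$. Since $y(s)=ye^{\Delta(s)}$, Lemma \ref{module} gives
$$\Delta(t)=td+\sum_{\alpha\in\I}y^\alpha A_\alpha\Xi_\alpha(y,\theta),\qquad
\Xi_\alpha(y,\theta)=\int_0^te^{\alpha\cdot\Delta(s)}\psi_\alpha(y(s))\phi(s)\,ds .$$
The functions $\Xi_\alpha$ are smooth up to the boundary. At $(y^0,0)$,
$$\frac{\partial\Xi_\alpha}{\partial\theta_i}=e^{\alpha\cdot\Delta(t-N)}\,\Gamma_{\alpha,i}\big(y(t-N)\big)\,\mathrm{Id}_m ,$$
and $y(t-N)\in O$. By the implicit function theorem, $\Xi(y,\theta)=\xi$ can be solved for $\theta$ whenever $(y,\xi)$ is near $(y^0,\Xi(y^0,0))$. Thus (a)--(c) hold on a small rational box around $y^0$, with $\Xi_{l,\alpha}=\Xi_\alpha(\cdot,0)$ and some $\omega>0$. Take a finite subcover.
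\end{proof}

The next lemma says that a species which responds to the control contributes a new direction. Vectors of $\R^n$ are said to form a \emph{basis on} $J$ if their projections form a basis of $\R^J$.

\begin{lm}\label{rank}
For almost every $\rho$ the following holds. Let $j\notin J$, and let $z_1,\dots,z_{|J|}$ be columns of matrices $A_\beta$ with $\supp\beta\subset J$ that form a basis on $J$. Then these vectors are completed to a basis on $J\cup\{j\}$
\begin{itemize}
\item[{\rm(a)}] by $d$;
\item[{\rm(b)}] by $A^k_{\alpha+e_j}$, whenever $\supp\alpha\subset J$ and $(A_\alpha)_{jk}\ne0$.
\end{itemize}
\end{lm}

\begin{proof}
There are countably many choices of indices, and all the vectors are continuous in $\rho$. By Fubini's theorem, we may fix the indices and all parameters except $(r_j,b_j)$. By \eqref{loc}, this fixes the $z_i$ and $A_\alpha$. The determinant in (a) is then an affine function of $r_j$ with nonzero slope, which proves (a).

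For (b), we work near $0$, and $\equiv$ denotes equality modulo $x_j^2$. Let $x'$ be $x$ with $x_j$ replaced by $0$, and define $y'$ likewise. The parameter $b_j$ enters the flow only through the term $-b_jx_j^2$. Hence $S_tx$ is independent of $b_j$ modulo $x_j^2$, and
$$(S_tx)_j\equiv x_je^{td_j+Q_t(x')},\qquad Q_t(x')=\int_0^t\big(G_j(S_sx')-d_j\big)ds .$$
It follows that
$$\chi\equiv\chi^0-b_j\,x_j\Big(\int_0^\infty e^{td_j+Q_t(x')}dt\Big)e_j,$$
with $\chi^0$ independent of $b_j$. The last term affects only $\chi_j$, so $\Theta$ and its inverse are independent of $b_j$ to the same order. Apply $D_k$, which preserves multiples of $x_j^2$, and substitute $x_j\equiv y_je^{-\chi_j(x')}$. The part of $Y^k$ that depends on $b_j$ is, modulo $y_j^2$,
$$-b_j\,y_j\Big(\int_0^\infty e^{td_j}\Psi_t(y')\,dt\Big)e_j,\qquad
\Psi_t(\Theta(x'))=e^{Q_t(x')-\chi_j(x')}\big(\sigma_{jk}(x')+D_kQ_t(x')\big).$$
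The functions $\Psi_t$ do not depend on $(r_j,b_j)$. As $t\to\infty$, $Q_t(x')\to\chi_j(x')$ uniformly in a complex neighborhood of $0$, so $\Psi_t(y')\to Y_{jk}(y')$ by \eqref{cs2}. Thus the coefficient $\Psi_{t,\alpha}$ of $y^\alpha$ in $\Psi_t$ is bounded, is continuous in $t$, and tends to $(A_\alpha)_{jk}\ne0$. Its Laplace transform
$$\ell(d_j)=\int_0^\infty e^{td_j}\Psi_{t,\alpha}\,dt$$
is therefore a nonzero analytic function of $d_j<0$, and it vanishes for at most countably many $r_j$. We have shown that $A^k_{\alpha+e_j}=z^0-b_j\ell(d_j)e_j$ with $z^0$ independent of $b_j$. When $\ell(d_j)\ne0$, the determinant in (b) is affine in $b_j$ with nonzero slope.
\end{proof}

We now add time as a last coordinate and write $w=(v,t)\in\R^{n+1}$ and $\hat d=(d,1)$. A vector $z\in\R^n$ is identified with $(z,0)$. Given a strategy, a proper subset $J$ of $\{1,\dots,n\}$, a point $q\in\Q^{n+1}$ and an integer $T\ge1$, define the \emph{reference sequence}
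\begin{equation}\label{ref}
\bar w_0=q+T\hat d,\qquad\bar w_{\nu+1}=\bar w_\nu+\big(\Delta_l(\bar y_\nu^J),t_l\big).
\end{equation}
Here $\bar v_\nu$ is the spatial part of $\bar w_\nu$, $\bar y_\nu=e^{\bar v_\nu}$, and $l=l(\nu)$ is the least index with $\bar y^J_\nu\in U_l$. The sequence stops if the next step is undefined. Along it, the species outside $J$ respond to those in $J$ but exert no influence. For $i\notin J$ and rational $\eta>0$, put
$$M_i(\nu)=\sum_{\nu'<\nu}\bar y_{\nu',i},\qquad\nu_i=\min\{\nu:M_i(\nu)\ge\eta\},$$
with $\min\emptyset=\infty$. We regard $\nu_i$ as the arrival time of species $i$. The next lemma rules out simultaneous arrivals.

\begin{lm}\label{ties}
For almost every $\rho$ the following holds. For every strategy and all $J,q,\eta$, there are infinitely many $T$ such that $|\ln M_i(\nu_j)|>\sqrt T$ for all distinct $i,j\notin J$ with $\nu_j<\infty$.
\end{lm}

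\begin{proof}
There are countably many choices of the strategy and of $J,q,\eta$, so we may fix one. The reference sequence is a Borel function of $\rho$. By \eqref{loc}, the indices $l(\nu)$ depend only on $\rho_J$, and for $i\notin J$,
$$\bar v_{\nu,i}=\big(T+t_{l(0)}+\dots+t_{l(\nu-1)}\big)r_i+\text{a function of }\rho_J .$$
So $\nu_j$ does not depend on $r_i$, while $\partial\ln M_i(\nu_j)/\partial r_i\ge T$. With the other parameters fixed, the $r_i$ for which $|\ln M_i(\nu_j)|\le\sqrt T$ form an interval of length at most $2/\sqrt T$. In a bounded set of parameters, the inequality therefore fails for a given $T$ on a set of measure $O(T^{-1/2})$. By Fatou's lemma, the set on which it fails for all large $T$ is null.
\end{proof}

Fix a parameter for which the conclusions of Lemmas \ref{rank} and \ref{ties} and the hypotheses of Lemma \ref{strategy} hold, and fix the strategy given by Lemma \ref{strategy}. Extend \eqref{cs2} to all $v\in\R^n$ by allowing only the zero control while $e^v\notin\Omega$. This adds no trajectory starting in $\Omega$. Let $\RR(w)\subset\R^{n+1}$ be the set of space-time points reachable from $w$, and let $B_R$ be the closed ball of radius $R$ about $0$.

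Call $z\in\R^{n+1}$ \emph{free} if for all $R,\eps>0$ there are $q\in\R^{n+1}$ and a continuous map $E$ on $B_R\times[-1,1]$ such that
\begin{equation}\label{free}
E(w,\vartheta)\in\RR(w),\qquad|E(w,\vartheta)-(w+q+\vartheta z)|<\eps .
\end{equation}
Thus a whole ball of initial values can be translated by a common vector $q$, while each of its points is also moved as we please in the direction $z$. The zero control shows that $\hat d$ is free.

\begin{prop}\label{allfree}
Every vector of $\R^{n+1}$ is free, and the columns of the $A_\alpha$, $\alpha\in\I$, span $\R^n$.
\end{prop}

The proof is divided into two claims. Call $J$ \emph{good} if there are free columns $z_1,\dots,z_{|J|}$ of matrices $A_\beta$, with $\beta\in\I$ and $\supp\beta\subset J$, that form a basis on $J$. The empty set is good.

\para{Claim 1.} The free vectors form a linear subspace $\HH$. For all $R,\eps>0$ there are $q\in\Q^{n+1}$ and a continuous map $E$ on $B_R\times(\HH\cap B_R)$ such that $E(w,h)\in\RR(w)$ and $|E(w,h)-(w+q+h)|<\eps$.

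Indeed, maps as in \eqref{free} can be composed, if each is defined on a ball containing the range of the previous one. The translations add, and so do the errors. Hence sums and multiples of free vectors are free. Composing the maps for large multiples of a basis of $\HH$ gives $E$, and a small change makes $q$ rational.

\para{Claim 2.} If $J\ne\{1,\dots,n\}$ is good, then $J\cup\{j\}$ is good for some $j\notin J$.

\begin{proof}
By Lemma \ref{rank}(a), for each $j\notin J$ there is a linear map $\Pi_j:\R^{n+1}\to\HH$ such that $w-\Pi_jw$ vanishes in the coordinates of $J\cup\{j\}$. We fix a small rational $\eta>0$, specified below, and then take any $R>0$ and $\eps\in(0,\eta)$. The constants $C,C_1,C_2$ in this proof do not depend on $\eta,R,\eps,q$ or $T$.

\emph{Step 1: alignment.} Apply Claim 1, with a sufficiently large radius, to $h=-\Pi_jw$. We obtain one point $q\in\Q^{n+1}$ and, for each $j\notin J$, a continuous function $\delta_j$ on $B_R$ such that
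\begin{equation}\label{align}
q+\delta_j(w)\in\RR(w),\qquad|\delta_j(w)-(w-\Pi_jw)|<\eps .
\end{equation}
The zero control then leads to $\bar w_0+\delta_j(w)$, where $\bar w_0=q+T\hat d$. Note that $q$ was chosen before $j$.

\emph{Step 2: one new species arrives.} For large $T$ we have $\bar y_0\in O$ and $\bar y_{0,i}\le\eta$ for all $i$. By Lemma \ref{strategy}(a), the sequence \eqref{ref} never stops, $\bar y^J_\nu$ stays in $O$, and $p\cdot\bar v_\nu\to\infty$. So some arrival time is finite. Let $\nu^*=\nu_j$ be the smallest. The increments of $\bar v_\nu$ are bounded, whence
$$M_i(\nu^*)\le\bar y_{0,i}+CM_i(\nu^*-1)\le C\eta\qquad(i\notin J).$$
We require $C\eta\le1$, so that all coordinates of $\bar y_\nu$ are at most $1$ for $\nu<\nu^*$. By Lemma \ref{ties}, along a sequence $T\to\infty$,
\begin{equation}\label{sep}
\eta\le M_j(\nu^*)\le C\eta,\qquad M_i(\nu^*)\le e^{-\sqrt T}\quad\text{for }i\notin J\cup\{j\}.
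\end{equation}

Let $\I_j$ be the set of $\alpha$ such that $|\alpha|\le N_0$, $\supp\alpha\subset J$, and the $j$th row of $A_\alpha$ is nonzero. Lemmas \ref{module}(a) and \ref{strategy}(b), together with $t_l\ge1$, give
$$\bar y_{\nu+1,j}\le\bar y_{\nu,j}\Big(e^{d_j}+C\sum_{\alpha\in\I_j}\bar y_\nu^\alpha\Big).$$
Summing over $\nu<\nu^*$, we find
$$(1-e^{d_j})M_j(\nu^*)-\bar y_{0,j}\le C\sum_{\alpha\in\I_j}\sum_{\nu<\nu^*}\bar y_\nu^{\alpha+e_j}.$$
Since $d_j<0$ and $\bar y_{0,j}\to0$, for large $T$ there is $\alpha^*\in\I_j$ such that $\beta=\alpha^*+e_j\in\I$ satisfies
\begin{equation}\label{weight}
s:=\sum_{\nu<\nu^*}\bar y_\nu^\beta\ge\eta/C_1 .
\end{equation}
Choose $k$ with $(A_{\alpha^*})_{jk}\ne0$. Passing to a subsequence, we may assume that $(j,\beta,k)$ does not depend on $T$.

\emph{Step 3: the true system follows the reference sequence.} Let $w\in B_R$, $\delta=\delta_j(w)$ and $|\vartheta'|\le\omega/2$, and write $\Xi_{\nu,\alpha}=\Xi_{l(\nu),\alpha}(\bar y_\nu^J)$. Define $w_\nu$, with spatial part $v_\nu=\ln y_\nu$, by
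$$w_0=\bar w_0+\delta,\qquad w_{\nu+1}=w_\nu+t_{l(\nu)}\hat d+\sum_{\alpha\in\I}y_\nu^\alpha A_\alpha\xi_{\nu,\alpha},$$
where, with $e_k$ the $k$th unit vector of $\R^m$,
$$\xi_{\nu,\alpha}=\begin{cases}
e^{\alpha\cdot(\bar v_\nu-v_\nu)}\big(\Xi_{\nu,\alpha}+\vartheta'\,\mathbf 1_{\{\alpha=\beta\}}e_k\big)&\text{if }\supp\alpha\subset J\cup\{j\},\\
\Xi_{\nu,\alpha}&\text{otherwise.}
\end{cases}$$
By Lemma \ref{strategy}(b), the terms with $\supp\alpha\subset J$ cancel in $w_\nu-\bar w_\nu$. The increment of this difference at step $\nu$ is exactly
\begin{equation}\label{inc}
\sum_{\substack{\supp\alpha\subset J\cup\{j\}\\ \alpha_j\ge1}}\bar y_\nu^\alpha A_\alpha\Xi_{\nu,\alpha}\;+\;\vartheta'\,\bar y_\nu^\beta A_\beta^k\;+\sum_{\supp\alpha\not\subset J\cup\{j\}}y_\nu^\alpha A_\alpha\Xi_{\nu,\alpha}.
\end{equation}
By \eqref{sep}, the norms of the first two terms add up to at most $C_2\eta$ over $\nu<\nu^*$. As long as
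\begin{equation}\label{boot}
|w_\nu-\bar w_\nu-\delta|\le(C_2+1)\eta,
\end{equation}
the ratios $y_\nu^\alpha/\bar y_\nu^\alpha$ are bounded independently of $T$, so the third terms add up to $O(e^{-\sqrt T})$. By induction, \eqref{boot} holds for all $\nu\le\nu^*$ when $T$ is large.

By \eqref{align} and \eqref{boot}, $|v_{\nu,i}-\bar v_{\nu,i}|\le C\eta$ for $i\in J\cup\{j\}$. Together with \eqref{sep}, this gives, for $\nu<\nu^*$,
$$|y_\nu-\bar y_\nu^J|\le C\eta+O(e^{-\sqrt T}),\qquad|\xi_{\nu,\alpha}-\Xi_{\nu,\alpha}|\le\omega/2+C\eta .$$
Our last requirement on $\eta$ is $C\eta\le\omega/2$. For large $T$, Lemma \ref{strategy}(c) then shows that $w_{\nu+1}\in\RR(w_\nu)$ for every $\nu<\nu^*$.

The first term of \eqref{inc} does not depend on $(w,\vartheta')$. Hence there is a vector $q'$, independent of $(w,\vartheta')$, such that
$$w_{\nu^*}=q'+\delta_j(w)+\vartheta'sA_\beta^k+O(e^{-\sqrt T})$$
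uniformly in $(w,\vartheta')$. The point $w_{\nu^*}$ belongs to $\RR(w)$ and is continuous in $(w,\vartheta')$. Fix $T$ so large that the error is less than $\eps$.

\emph{Step 4: conclusion.} Put $z=\frac{\omega\eta}{2C_1}A^k_\beta$. For $|\vartheta|\le1$, take $\vartheta'=\vartheta\omega\eta/(2C_1s)$, which is allowed by \eqref{weight}. Starting from $w_{\nu^*}$, apply Claim 1 once more, now with $h=\Pi_jw$. By \eqref{align}, the result is a map satisfying \eqref{free} for $z$, with radius $R$ and error $3\eps$.

The triple $(j,\beta,k)$ may depend on $R$ and $\eps$, but it has finitely many values. One value occurs along a sequence $R\to\infty$, $\eps\to0$, and for this value $A^k_\beta$ is free. By Lemma \ref{rank}(b), the set $J\cup\{j\}$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{allfree}]
By Claim 2, the set $\{1,\dots,n\}$ is good. Its $n$ columns span $\R^n$, and together with $\hat d$ they span $\R^{n+1}$.
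\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $n$, $m$, $g$ and $\sigma$ be as in \eqref{me}. For Lebesgue almost every $(r,b)\in\R^{2n}$, Assumptions \ref{A1}, \ref{A2} and \ref{A3} imply {\rm(C1)} and {\rm(C2)}. Under these assumptions, \eqref{me} therefore has a unique invariant probability measure $\pi^*$ on $\inn$, and its transition probability converges to $\pi^*$ exponentially fast in total variation, as in \eqref{tv}, from every initial value in $\inn$.
\end{thm}

\begin{proof}
For each $\phi_0\in\Q^m$, discard the null sets of Lemmas \ref{rank} and \ref{ties} and the parameters for which $d_1,\dots,d_n$ are rationally dependent. Proposition \ref{allfree} applies to every remaining parameter that satisfies the three assumptions.

Let $K\subset\inn$ be compact. Choose $R$ such that $w=(\ln\Theta(x),0)\in B_{R-1}$ for all $x\in K$, and take $q$ and $E$ from Claim 1 with $\eps=1$. Since $\HH=\R^{n+1}$, the continuous map $h\mapsto h+q-E(w,h)$ sends $B_R$ into itself. By Brouwer's theorem it has a fixed point, so $q\in\RR(w)$. (This step is in the spirit of solid controllability \cite{AS}.) Thus all points of $K$ can be steered to the same space-time point $q+\hat d$, which proves (C2).

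Condition (C1) is unaffected by a change of coordinates or by adding $\sigma\phi_0$ to the drift, so we check it for \eqref{cs2}. The iterated brackets of $Y^k$ with the constant field $d$ at an interior point $y$ are the derivatives of $Y^k(e^{td}y)$ at $t=0$. Suppose that a row vector $\ell$ annihilates all of them, including those of order zero. By analyticity, $\ell\,Y(e^{td}y)=0$ for all $t\ge0$. Choose a point $\tilde y=e^{t_0d}y\in O$. By Lemma \ref{module}(b) and \eqref{Gam},
$$\sum_{\alpha\in\I}\Gamma_{\alpha,i}(\tilde y)\,\tilde y^\alpha\,\ell A_\alpha=0,\qquad i=1,\dots,N .$$
As $\Gamma(\tilde y)$ is invertible, $\ell A_\alpha=0$ for all $\alpha\in\I$, and Proposition \ref{allfree} gives $\ell=0$. This proves (C1). Now apply Theorem \ref{crit}.
\end{proof}

\section{Noise Coefficients of Both Signs}\label{sec:sign}

If two producers respond to the noise in opposite ways, there may be no lethal constant environment. When the interactions are bounded, short large pulses can take its place. Large controls of this kind are a classical device; see \cite{JK}.

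\begin{thm}\label{pulse}
Let $m=1$, and let $\sigma_1,\dots,\sigma_n$ be distinct nonzero constants. Suppose that $g$ is bounded and $b>0$. Then for every $r$ there is at most one invariant probability measure on $\inn$. Under Assumption \ref{A2}, it exists and \eqref{tv} holds.
\end{thm}

\begin{proof}
Assumption \ref{A1} holds with $c=(1,\dots,1)$. The iterated brackets of $F$ with $\sigma$ are the derivatives of $F(e^{s\sigma}x)$ at $s=0$. If $\ell$ annihilates them, then $\ell\cdot F(e^{s\sigma}x)$ is constant in $s\in\R$. Then $\sum_i\ell_ib_ix_ie^{\sigma_is}$ is bounded, which forces $\ell=0$. This proves (C1).

For (C2), put $\omega(t)=\int_0^t\phi\,ds$, $z=u-\sigma\omega$ and $X_i=e^{-z_i}$. Then
$$\dot X_i=b_ie^{\sigma_i\omega}+O(1)X_i .$$
We may use step functions $\omega$ in this equation. They are bounded a.e.\ limits of piecewise linear paths that vanish at both ends, and for those paths $u=z$ at both ends.

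Let $t_T=3\sum_ke^{-T\sigma_k^2/2}$ and $h\in[-1,1]^n$. Let $\omega=T\sigma_k$ on consecutive intervals of length $e^{h_k-T\sigma_k^2/2}$, $k=1,\dots,n$, and let $\omega=0$ on the rest of $[0,t_T]$. As $T\to\infty$ we have $t_T\to0$, and
$$X_i(t_T)=(1+o(1))\Big(O(1)+b_ie^{T\sigma_i^2/2}\sum_ke^{h_k-T(\sigma_i-\sigma_k)^2/2}\Big).$$
So $z_i(t_T)=-\ln b_i-T\sigma_i^2/2-h_i+o(1)$, uniformly in $h$ and in initial values from a compact set. Fix a large $T$. By Brouwer's theorem, for each such initial value some $h$ gives $z_i(t_T)=-\ln b_i-T\sigma_i^2/2$ for all $i$. This proves (C2), and Theorem \ref{crit} applies.
\end{proof}

\section{Discussion}\label{sec:dis}

\para{Food webs.} Let $\sigma$ be constant and $b>0$. Suppose that $|g(x)|\le C(1+|x|)$ and that interactions create no biomass, that is, $\sum_ic_ix_ig_i(x)\le0$ for some $c>0$. This allows competition, omnivory, and any mixture of Lotka-Volterra, Holling and Beddington-DeAngelis responses. Assumption \ref{A1} holds. Assumption \ref{A3} holds as soon as
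$$r_i-\frac12\sum_k\sigma_{ik}^2+(\sigma\phi_0)_i<0\qquad(i=1,\dots,n)$$
for some $\phi_0$, since $c\cdot x$ then decays exponentially under this control. For $m=1$, it is enough that $\sigma_i\ge0$ for all $i$ and that $\sigma_i>0$ whenever $r_i\ge0$. So one Brownian motion acting on the basal species gives, for almost every $(r,b)$, the conclusion that \cite{HN} obtains from noise of full rank.

For such a web in the form of a chain, the criterion becomes a sequence of thresholds. Suppose that for $k\ge2$, $F_k<0$ on $\{x_{k-1}=0\}$. The species present under any ergodic measure then form an initial segment of the chain. Put $\lambda^{(1)}=F_1(0)$. If $\lambda^{(1)},\dots,\lambda^{(k)}>0$, then by induction the first $k$ species satisfy Assumption \ref{A2} with $p_1\gg\dots\gg p_k$. For almost every $(r,b)$ they have a unique interior invariant measure $\pi_k$, and we put $\lambda^{(k+1)}=\int F_{k+1}\,d\pi_k$. The chain is exponentially ergodic if all $n$ thresholds are positive. For Lotka-Volterra chains this is proved in \cite{BBN}, with no exceptional parameters.

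\para{The null set is needed.} Take $n=2$, $m=1$, $\sigma=(1,1)$, and
$$F_1=1-(x_1+x_2)^4-P,\qquad F_2=1-(x_1+x_2)^4+P,$$
$$P=(x_1-x_2)(x_1-3x_2)(3x_1-x_2)+\frac{x_1^3}{2+2x_1}.$$
Assumptions \ref{A1} and \ref{A3} clearly hold. Assumption \ref{A2} holds with $p=(1,1)$, because $F(0)>0$, $P>0$ on the positive $x_1$-axis, and $P<0$ on the positive $x_2$-axis. Condition (C1) holds as well, because $s\mapsto P(e^sx)$ is never constant for $x\in\R^{2,\circ}_+$.

However, $d\ln(x_2/x_1)=2P\,dt$, with $P<0$ on the ray $x_1=2x_2$ and $P>0$ on the ray $x_2=2x_1$. The cones $\{x_1\ge2x_2\}$ and $\{x_2\ge2x_1\}$ are therefore invariant. By Lemma \ref{drift} and the Krylov-Bogolyubov argument, each carries an interior invariant probability measure. So permanence and hypoellipticity together do not imply ergodicity.

\para{The lethal environment cannot simply be omitted.} Take $m=1$, $\sigma=(1,0)$, and
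$$F_1=1-x_1^3,\qquad F_2=-(x_2-1)(x_2-2)(x_2-3)+\frac{x_1}{10(1+x_1)}.$$
Assumptions \ref{A1} and \ref{A2} and condition (C1) hold, while $\{x_2\le3/2\}$ and $\{x_2\ge5/2\}$ are both invariant. All of this persists under small changes of $(r,b)$, so uniqueness fails on an open set of parameters.

\para{The model of \cite{DDY}.} Du, Dang and Yin imposed two bracket conditions on \eqref{BD}, their Assumptions 3.1 and 3.2, and expected the first to hold for all parameter values. Both do. Here $a_i,b_i,m_1,m_2>0$, $m_3\ge0$ and $\sigma_1\sigma_2\ne0$. Put $\kappa=\sigma_2/\sigma_1$. By analyticity, it suffices to show that
$$F_2-\kappa F_1=\text{const}+\kappa b_1x_1-b_2x_2+\frac{a_2x_1+\kappa a_1x_2}{m_1+m_2x_1+m_3x_2}$$
is not constant on any curve $x_2=Kx_1^\kappa$, $K>0$. If $\kappa\ne1$, it is unbounded as $x_1\to\infty$. If $\kappa=1$, it is strictly concave in $x_1$. Their ergodic theorem for the degenerate case therefore needs no bracket assumption.

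\para{Remaining questions.} The null set in Theorem \ref{main} comes from Fubini's theorem and is not explicit. In particular, the theorem says nothing about models in which some $b_i$ is exactly zero. We have taken the invasion criterion as given and have not addressed its necessity or the critical case. Unbounded interactions without a lethal environment are covered by neither Theorem \ref{main} nor Theorem \ref{pulse}. It would also be interesting to adapt Section \ref{sec:deg} to models with Markovian switching in which one regime is lethal.

\end{document}
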